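# The Fourier coefficients of the holomorphic multiplicative chaos at all large frequencies at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $L^1$-phase, a fixed number of consecutive Fourier coefficients of the holomorphic multiplicative chaos is known to converge in law to a Gaussian mixture. We show that this approximation holds for the entire infinite tail of the sequence, uniformly over products of convex sets and with a power-saving error. This gives a Gumbel law for the largest coefficient and the exact almost sure growth rate. We also prove that the Gaussian limit appears along almost every single sample. That result, and the convergence in law, hold for arbitrary centred i.i.d. inputs of finite variance. For critical Gaussian chaos, the single-sample limit holds in probability.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent standard complex normal variables. Fix $\theta>0$, put $a_k=\sqrt{\theta/k}\,X_k$, and set
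$$
F(z)=\exp\Big(\sum_{k\ge1}a_kz^k\Big)=\sum_{n\ge0}c_nz^n,\qquad F_K(z)=\exp\Big(\sum_{k\le K}a_kz^k\Big).
$$
The boundary value of $F$ is the holomorphic multiplicative chaos (HMC) of [NPS], and the $c_n$ are its Fourier coefficients. Their second moments are $\pi_n=\binom{n+\theta-1}{n}\sim n^{\theta-1}/\Gamma(\theta)$. With $H_K=\sum_{k\le K}1/k$, write
$$
\sigma_n^2=\pi_n,\qquad b_K=e^{\theta H_K},\qquad \tilde c_n=c_n/\sigma_n,\qquad \mu_K=|F_K|^2/b_K. \tag{1.1}
$$

We view $\mu_K$ as a density with respect to normalized Lebesgue measure on the unit circle. For $\theta<1$ it converges almost surely to the Gaussian multiplicative chaos $\mu$. By [R], the total mass $M$ of $\mu$ has the law of $\mathcal E^{-\theta}/\Gamma(1-\theta)$, with $\mathcal E$ standard exponential. Given all the $X_k$, let $(\xi_m)_{m\ge0}$ be a centred circularly symmetric Gaussian sequence with covariance
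$$
\mathbb E[\xi_m\bar\xi_l\mid\mu]=\hat\mu(m-l),\qquad \hat\mu(h)=\int z^{-h}\,d\mu .
$$

Najnudel, Paquette and Simm [NPS] proved that $\tilde c_n\to\xi_0$ in law for $\theta<1/2$. Najnudel, Paquette, Simm and Vu [NPSV] reached all $\theta<1$, and showed that $(\tilde c_n,\dots,\tilde c_{n+\ell})\to(\xi_0,\dots,\xi_\ell)$ for fixed $\ell$. Atherfold and Najnudel [AN] obtained the corresponding result at $\theta=1$. See [GW] for random multiplicative functions.

Our main result allows $\ell=\infty$.

**Theorem 1.1 (The whole tail).** *Let $0<\theta<1$. There are $C,\kappa>0$, depending only on $\theta$, such that for all $n\ge1$, all $t\in(0,\infty]$ and all closed convex sets $B_n,B_{n+1},\ldots\subset\mathbb C$,*
$$
\Big|\mathbb P\big(M\le t,\ \tilde c_m\in B_m\ \forall m\ge n\big)-\mathbb P\big(M\le t,\ \xi_m\in B_m\ \forall m\ge n\big)\Big|\le Cn^{-\kappa}.
$$

Taking $B_m=\mathbb C$ for $m>n+\ell$ recovers the theorems of [NPSV], with a rate. Neither the number nor the spacing of the constrained indices is restricted. We do not optimize $\kappa$.

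### 1.1. Extreme coefficients

**Corollary 1.2.** *Let $0<\theta<1$. Almost surely $\limsup_n|\tilde c_n|^2/\log n=M$. Moreover, for all $t>0$ and $x\in\mathbb R$,*
$$
\mathbb P\Big(M\le t,\ \max_{m\le n}|\tilde c_m|^2\le M(\log n+x)\Big)\longrightarrow \mathbb P(M\le t)\,e^{-e^{-x}}.
$$

For almost sure bounds at $\theta=1$, see [Ge, G2].

### 1.2. A single sample, and general inputs

Non-Gaussian HMC has been studied at $\theta=1$. Gu and Zhang [GZ] treated low moments. Guo [G1] proved a Gaussian mixture limit for rotationally invariant inputs with $\mathbb E|X|^2\log(2+|X|)<\infty$. For $\theta<1$ we need neither of these assumptions.

Let the $X_k$ be independent copies of any complex variable $X$ with $\mathbb EX=0$ and $\mathbb E|X|^2=1$. Put $\Lambda_n=1$ if $\mathbb E|X|^2\log(2+|X|)<\infty$, and otherwise
$$
\Lambda_n=\exp\Big(-\theta\sum_{k\le n}k^{-1}\,\mathbb E\big[|X|^2;|X|^2>k\big]\Big).
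$$
This sequence is slowly varying. In (1.1) we now take $\sigma_n^2=\Lambda_n\pi_n$ and $b_K=\Lambda_Ke^{\theta H_K}$. If $X$ is almost surely real, $\xi$ denotes the *real* Gaussian sequence with covariance $\hat\mu(m-l)$. In every other case it remains circularly symmetric. Write
$$
Y_m=(\tilde c_m,\dots,\tilde c_{m+\ell}),\qquad \Gamma_\mu(f)=\mathbb E[f(\xi_0,\dots,\xi_\ell)\mid\mu].
$$

**Theorem 1.3 (Finite variance).** *Let $0<\theta<1$, $\mathbb EX=0$ and $\mathbb E|X|^2=1$.*

1. *Almost surely, $\mu_K$ converges weakly to a finite nonzero measure $\mu$.*
2. *For every $\ell$, every bounded continuous $f$ and every bounded measurable function $Z$ of the inputs, $\mathbb E[Zf(Y_n)]\to\mathbb E[Z\,\Gamma_\mu(f)]$.*
3. *Almost surely, for every $\ell$ and every bounded continuous $f$,*
$$
\frac1n\sum_{m=1}^nf(Y_m)\longrightarrow\Gamma_\mu(f).\tag{1.2}
$$

Thus the coefficients of a typical sample have the statistics of one Gaussian process, whose spectral measure is the chaos of that sample. When the logarithmic moment is infinite, $\Lambda_n\to0$. So that moment is necessary and sufficient for the Gaussian normalization to give a nonzero limit.

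**Theorem 1.4 (Critical case).** *Let $\theta=1$, let the inputs be standard complex normal, and take $\Lambda_n=H_n^{-1/2}$. Then (1.2) holds in probability, with $\mu$ the critical Gaussian multiplicative chaos.*

**Remark.** Theorem 1.1 does not extend to all inputs of finite variance. Suppose $\mathbb E|X|^p=\infty$ for some $p<2/\theta$. Since $c_n-a_n$ depends only on earlier inputs, the conditional Borel–Cantelli lemma gives $|\tilde c_n|\ge n^{1/p-\theta/2-o(1)}$ infinitely often.

### 1.3. Secular coefficients

Let $c_m^{(N)}$ be the coefficients of the characteristic polynomial of the circular $\beta$-ensemble of size $N$, with $\theta=2/\beta<1$. By [NPS, Lemma 7.2], they can be coupled with the HMC so that $\mathbb E|c_m-c_m^{(N)}|^2\le C\pi_m\,m/N$. Applying (1.2) to Lipschitz functions gives the following.

**Corollary 1.5.** *If $\beta>2$ and $n/N_n\to0$, the random measure $\frac1n\sum_{m=1}^n\delta_{c_m^{(N_n)}/\sigma_m}$ converges in law to the complex Gaussian measure of random variance $M$.*

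The proofs replace the martingale central limit theorem by integration by parts in the classical recursion
$$
mc_m=\sum_{k\ge1}ka_kc_{m-k}.\tag{1.3}
$$
Smoothing a maximum and applying Nazarov's inequality follows [CCK]. Interpolation towards a mixed normal law appears in [NNP, K], and conditioning on low frequencies in [H, NPSV]. To treat arbitrary indices we let the interpolation sweep through the frequencies. We then show that all but a manageable number of the constraints reduce to a single threshold for $M$.

## 2. Preliminaries and the covariance kernel

Integrals and norms $\|\cdot\|_r$ refer to normalized Lebesgue measure on the circle. Coefficients of negative index vanish, $\partial,\bar\partial$ are Wirtinger derivatives, and $\mathscr G_K=\sigma(X_1,\dots,X_K)$. "Dyadic" means a power of two. The constants $C,\kappa>0$ may change from line to line.

We use two Gaussian inequalities. For smooth functions $\Phi_1,\dots,\Phi_d$ of a standard Gaussian vector, the Maurey–Pisier inequality [P, Theorem 2.2], applied in $\ell^\infty_d$, gives
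$$
\mathbb E\max_i|\Phi_i-\mathbb E\Phi_i|\le C\sqrt{\log 2d}\ \mathbb E\max_i|\nabla\Phi_i|.\tag{2.1}
$$
For centred jointly Gaussian $G_1,\dots,G_d$ of variance $v$ and real $x_i$, Nazarov's inequality [CCK, Lemma A.1] gives
$$
\mathbb P\big(|\max_i(G_i-x_i)|\le\varepsilon\big)\le C\varepsilon\sqrt{v^{-1}\log 2d}.\tag{2.2}
$$

### 2.1. Moment estimates

For Theorem 1.3, fix $L\ge1$ and replace $X_k$ by $X_k\mathbf 1\{|X_k|\le L\sqrt k\}$, keeping $\sigma_n$ and $b_K$. The inputs are unchanged outside an event of probability at most $L^{-2}$. It therefore suffices to treat the truncated inputs, for which $|a_k|\le L$. Constants may depend on $L$ and the law of $X$. For the other theorems we do not truncate.

Let $\theta<1$ and $\rho=\mathbb EX^2$. In both settings, dominated convergence and Fubini's theorem give
$$
\begin{gathered}
k\mathbb Ea_k\to0,\quad k\mathbb E|a_k|^2\to\theta,\quad k\mathbb Ea_k^2\to\theta\rho,\quad k\mathbb E|a_k|^3\to0,\\
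\sum_k\big(|\mathbb Ea_k|+\mathbb E|a_k|^3\big)<\infty.
\end{gathered}\tag{2.3}
$$
Also $b_K^{-1}\exp(\sum_{k\le K}\mathbb E|a_k|^2)$ has a positive finite limit, because $\sum_kk^{-1}\mathbb E[|X|^2;k<|X|^2\le L^2k]<\infty$. Taylor expansion gives, locally uniformly in $\lambda\in\mathbb C$,
$$
\log\mathbb E|e^{\lambda a_k}|^2=|\lambda|^2\mathbb E|a_k|^2+\Re(\lambda^2\mathbb Ea_k^2)+O\big(|\mathbb Ea_k|+\mathbb E|a_k|^3\big).\tag{2.4}
$$
In particular, let $V=\exp(\sum_{K<k\le RK}\lambda_ka_kz^k)$ with bounded $\lambda_k$. Then each moment of $V(z)$ and $V'(z)/K$ on the circle is bounded in terms of $R$.

Put $\psi_K(z)=\Re\sum_{k\le K}z^{2k}\mathbb Ea_k^2$. The sequence $k\mathbb Ea_k^2$ has bounded variation and modulus at most $\theta$. Summation by parts over $k>1/|1-z^2|$ shows that $\psi_K(z)$ converges for $z\ne\pm1$, and that
$$
|\psi_K(z)|\le\theta\log\big(2/|1-z^2|\big)+C.\tag{2.5}
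$$
Fix $p\in(1,2)$ with $p^2\theta<1$.

**Lemma 2.1.** *There is $\gamma>0$ such that the following holds. If $G=\exp(\sum_{k\le K}\lambda_ka_kz^k)$ with $|\lambda_k-1|\le2k/K$, then*
$$
\mathbb E\|G\|_1\le Cb_K^{1/4},\qquad \mathbb E\|G\|_2^2\le Cb_K,\qquad \mathbb E\Big(\frac{\|G\|_\infty^2}{Kb_K}\Big)^p\le CK^{-p\gamma}.
$$

*Proof.* By (2.4), $\mathbb E|G(z)|^{2r}\le C_r(b_Ke^{\psi_K(z)})^{r^2}$. By (2.5), this integrates to $O(b_K^{r^2})$ when $r^2\theta<1$. The first two bounds follow.

Next, $zG'=KPG$, where $P=\sum_{k\le K}(k/K)\lambda_ka_kz^k$ has bounded exponential moments by (2.4). The fundamental theorem of calculus gives $\|G\|_\infty^{2p}\le\int|G|^{2p}(1+CK|P|)$. By Hölder's inequality and $b_K=K^{\theta+o(1)}$, its mean is at most $K^{1+\theta p^2+o(1)}$. Finally,
$$
1+\theta p^2-p(1+\theta)=(p-1)(\theta p-1)<0.\qquad∎
$$

For $|\zeta|\le1$, let $F_{K,\zeta}$ be $G$ with $\lambda_k=1+\zeta k/K$. Define
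$$
M_K(\zeta)=\frac{\|F_{K,\zeta}\|_2^2}{b_K},\qquad s_K(\zeta)=\frac{\|F_{K,\zeta}\|_\infty^2}{Kb_K},\qquad Q_K=\frac{\|F_K'\|_2^2}{K^2b_K},
$$
and omit $\zeta$ when it is $0$. Since $|x|^2\le\sum_{\zeta^4=1}|e^{\zeta x}|^2$, on the circle we have
$$
|F_K'|^2\le K^2\sum_{\zeta^4=1}|F_{K,\zeta}|^2.\tag{2.6}
$$
In particular $\mathbb EQ_K\le C$.

### 2.2. The kernel

Let $0<\theta\le1$, and let $K$ and $N=RK$ be integers with $R\ge4$. Take independent centred Gaussians $g_k$ with $\mathbb E|g_k|^2=\theta/k$ and $\mathbb Eg_k^2=\theta\rho/k$, and put
$$
V_g=\exp\sum_{K<k\le4N}\Big(g_kz^k-\frac{\theta\rho}{2k}z^{2k}\Big).
$$
Then $\mathbb EV_g(z)\overline{V_g(z')}=\exp(\theta\sum_{K<k\le 4N}(z\bar z')^k/k)$. So the coefficients of $V_g$ are orthogonal. Their second moments satisfy $w_0=1$ and $jw_j\le\theta\sum_{i<j-K}w_i$. By induction,
$$
w_j\le1/K\qquad(j\ge1).\tag{2.7}
$$

**Lemma 2.2.** *Let $U=\sum u_iz^i$ be a deterministic entire function. Write $c_j=[z^j]UV_g$ and $A(m,l)=\sum_{k\ge1}c_{m-k}\bar c_{l-k}$. Taking the maximum over any $d$ pairs in $[1,4N]^2$,*
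$$
\mathbb E\max\Big|A(m,l)-\frac{m\pi_m}{\theta e^{\theta H_K}}\widehat{|U|^2}(m-l)\Big|\le C\Big(\|U\|_2^2+\frac{\|U'\|_2^2}{K^2}\Big)+R^C\sqrt{\frac{\log2d}{K}}\,\|U\|_4^2 .
$$

*Proof.* Let $W(x)=\sum_{j<x}w_j$. Orthogonality gives
$$
\mathbb EA(m,l)=\sum_iu_i\bar u_{i+l-m}W(m-i).
$$
Let $Z=\sum_{k\le K}kZ_k$, with independent Poisson variables $Z_k$ of mean $\theta/k$. Comparing generating functions gives
$$
e^{\theta H_K}\mathbb EW(m-Z)=\sum_{j<m}\pi_j=m\pi_m/\theta.
$$
By (2.7), $0\le W(m)-W(m-i)\le1+i/K$. Since $\mathbb EZ=\theta K$, it follows that $W(m-i)$ is within $3+i/K$ of $m\pi_m/(\theta e^{\theta H_K})$. Cauchy–Schwarz now gives the first error term.

The derivatives of $A(m,l)$ in $g_q$ and $\bar g_q$ are $A(m-q,l)$ and $A(m,l-q)$. As $q$ varies, the former are distinct Fourier coefficients of $UV_g\,\overline{\sum_{j<l}c_jz^j}$. Partial sums are uniformly bounded on $L^4$ by M. Riesz's theorem, so Bessel's inequality gives
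$$
\sum_q|A(m-q,l)|^2\le C\|UV_g\|_4^4.
$$
The other derivatives are treated symmetrically. Hence the gradient in the underlying standard Gaussians is at most $CK^{-1/2}\|UV_g\|_4^2$, for all pairs at once. Apply (2.1) and $\mathbb E|V_g(z)|^4\le R^C$. ∎

## 3. Gaussian approximation of the whole tail

In this section the inputs are standard complex normal and $\theta<1$. By its explicit law, $M$ has mean $1$ and a finite moment of order greater than $1$. Both $M$ and $\log M$ have bounded densities. We may assume that $n$ and $N$ are large.

### 3.1. Convergence of the kernel

**Lemma 3.1.** *We have*
$$
\mathbb E\sup_h|\hat\mu(h)-\hat\mu_K(h)|\le CK^{-\kappa},\qquad \mathbb E\sup_{|h|\ge K}|\hat\mu(h)|\le CK^{-\kappa}.
$$

*Proof.* Integration by parts gives $\sup_{|h|\ge K^2}|\hat\mu_K(h)|\le(M_K+Q_K)/K$, which has mean $O(1/K)$.

Given $\mathscr G_K$, the variable $\hat\mu_{2K}(h)$ has mean $\hat\mu_K(h)$. Its derivatives in $a_q$ and $\bar a_q$ are $\hat\mu_{2K}(h\mp q)$. So its gradient is at most $CK^{-1/2}\|\mu_{2K}\|_2\le C\sqrt{s_{2K}M_{2K}}$. Use (2.1) for $|h|\le4K^2$, and the preceding bound for larger $h$. Lemma 2.1 then gives
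$$
\mathbb E\sup_h|\hat\mu_{2K}(h)-\hat\mu_K(h)|\le CK^{-\gamma/2}\sqrt{\log 2K}+C/K.
$$
Summing along $K,2K,4K,\dots$ proves the first claim. For the second, compare $\mu$ with $\mu_{\lfloor\sqrt K\rfloor}$. ∎

Define $\tau_{ml}=\frac{\theta}{m\sigma_m\sigma_l}\sum_{k\ge1}c_{m-k}\bar c_{l-k}$.

**Lemma 3.2.** *We have $\mathbb E\max_{N\le m\le3N,\ 1\le l\le3N}|\tau_{ml}-\hat\mu(m-l)|\le CN^{-\kappa}$.*

*Proof.* Apply Lemma 2.2 given $\mathscr G_K$, with $U=F_K$ and $K=\lfloor N^{1-\eta}\rfloor$. Since $1/(m\sigma_m\sigma_l)\le CN^{-\theta}$, we get
$$
\mathbb E\max\Big|\tau_{ml}-\frac{\sigma_m}{\sigma_l}\hat\mu_K(m-l)\Big|\le CR^{-\theta}+R^CK^{-\gamma/2}\sqrt{\log N}.
$$
For small $\eta>0$ this is $O(N^{-\kappa})$. The ratio $\sigma_m/\sigma_l$ is bounded, and equals $1+O(N^{-1/2})$ when $|m-l|\le\sqrt N$. Lemma 3.1 completes the proof. ∎

### 3.2. Interpolation across frequencies

Let $I\subset[n,\infty)$ be a finite set of integers. Let $f:\mathbb C^I\times[0,\infty)\to\mathbb R$ be smooth and bounded, with bounded derivatives. Define $\|f\|_*$ as the supremum over $(y,t)$ of $1+t$ times the sum of the moduli of all second and third partial derivatives of $f$.

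**Proposition 3.3.** *We have $|\mathbb Ef(\tilde c_I,M)-\mathbb Ef(\xi_I,M)|\le C\|f\|_*n^{-\kappa}$.*

*Proof.* Fix a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. Put
$$
\alpha_m(s)=\chi(\log m-s),\qquad y_m(s)=\tilde c_m\cos\alpha_m+\xi_m\sin\alpha_m .
$$
Then $y=\xi_I$ at $s=\log n-1$, and $y=\tilde c_I$ for large $s$. Moreover,
$$
\frac d{ds}\mathbb Ef(y,M)=2\Re\sum_m\alpha_m'\,\mathbb E\big[(\xi_m\cos\alpha_m-\tilde c_m\sin\alpha_m)\,\partial_mf\big].\tag{3.1}
$$
With $N=\lceil e^s\rceil$, only $m\in[N,3N]$ contribute, and $\cos\alpha_l=0$ for $l>3N$. Conditional integration by parts in $\xi$ gives
$$
\mathbb E[\xi_m\partial_mf]=\sum_l\sin\alpha_l\,\mathbb E[\hat\mu(m-l)\,\bar\partial_l\partial_mf].
$$

For the other term, use (1.3) and $\mathbb E[a_k\Psi]=\frac\theta k\mathbb E[\partial\Psi/\partial\bar a_k]$, after averaging over $\xi$. This is legitimate because $\mu$ is $|e^{a_kz^k}|^2$ times a measure independent of $a_k$, and the $c_j$ have all moments. The $\bar a_k$-derivatives of $c_l$, $\bar c_l$ and $\mu$ are $0$, $\bar c_{l-k}$ and $\bar z^k\mu$. Differentiating a circular Gaussian expectation in the covariance entry $(j,l)$ applies $\partial_j\bar\partial_l$ to the integrand. So, with $h_m(z)=\frac\theta{m\sigma_m}\sum_{k=1}^mc_{m-k}\bar z^k$,
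$$
\begin{aligned}
\mathbb E[\tilde c_m\partial_mf]={}&\sum_l\cos\alpha_l\,\mathbb E[\tau_{ml}\bar\partial_l\partial_mf]+\mathbb E[\widehat{h_m\mu}(0)\,\partial_t\partial_mf]\\
&+\sum_{j,l}\sin\alpha_j\sin\alpha_l\,\mathbb E[\widehat{h_m\mu}(j-l)\,\partial_j\bar\partial_l\partial_mf].
\end{aligned}
$$
The modulus of $h_m$ is $\theta/(m\sigma_m)$ times that of a partial sum of $F_{4N}$. Hence $\|h_m\|_\infty\le C\sqrt{s_{4N}}\log N$. Also $|\widehat{h_m\mu}|\le M\|h_m\|_\infty$, and the weight in $\|f\|_*$ absorbs $M$. Thus the terms containing $h_m$ contribute $O(\|f\|_*N^{-\kappa})$ to (3.1).

What remains is $\alpha_m'\bar\partial_l\partial_mf$ multiplied by
$$
\sin(\alpha_l-\alpha_m)\,\hat\mu(m-l)+\sin\alpha_m\cos\alpha_l\,\big(\hat\mu(m-l)-\tau_{ml}\big).
$$
The first term has modulus at most $CMN^{-1/2}+\sup_{|h|>\sqrt N}|\hat\mu(h)|$. The second vanishes unless $l\le3N$. By Lemmas 3.1 and 3.2, (3.1) is $O(\|f\|_*e^{-\kappa s})$. Integrate over $s\ge\log n-1$. ∎

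**Lemma 3.4.** *Suppose $I\subset[n,\infty)$ has at most $d$ elements, where $d\ge3$. For closed convex $B_m$ and $t\in(0,\infty]$,*
$$
\big|\mathbb P(M\le t,\ \tilde c_m\in B_m\ \forall m\in I)-\mathbb P(M\le t,\ \xi_m\in B_m\ \forall m\in I)\big|\le C(\log d)^2n^{-\kappa}.
$$

*Proof.* We may assume $\emptyset\ne B_m\ne\mathbb C$. Then $B_m=\{\Delta_m\le0\}$, where
$$
\Delta_m(y)=\sup_{|\omega|=1}\Big(\Re(\bar\omega y)-\sup_{x\in B_m}\Re(\bar\omega x)\Big)
$$
is $1$-Lipschitz. Put $\Delta(y)=\max_m\Delta_m(y_m)$. Let $0<\varepsilon<1$. At a cost of $2\varepsilon$, assume $t\le1/\varepsilon$.

Mollify each $\Delta_m$ at scale $\varepsilon$, and replace the maximum by $\lambda^{-1}\log\sum_m e^{\lambda(\cdot)}$ with $\lambda=\varepsilon^{-1}\log d$. This changes $\Delta$ by at most $2\varepsilon$. For $j\le3$, the derivatives of order $j$ of the new function have total modulus at most $C\lambda^{j-1}$. Composing with smooth steps of width $\varepsilon$ gives
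$$
f^-\le\mathbf 1\{\Delta\le0,\ M\le t\}\le f^+,\qquad\|f^\pm\|_*\le C\varepsilon^{-4}(\log d)^2,
$$
where $0\le f^\pm\le1$, and $f^+=f^-$ unless $|\Delta|\le5\varepsilon$ or $|M-t|\le\varepsilon$.

Outside probability $C\varepsilon$, we have $M\ge\varepsilon$, $|M-t|>\varepsilon$, and $|\xi_m|\le d/\varepsilon$ for all $m\in I$. Take an $\varepsilon$-net of the disc of radius $d/\varepsilon$. On that disc, $\Delta_m$ is then within $3\varepsilon$ of the maximum of $Cd^2\varepsilon^{-4}$ of the affine functions defining it. Applying (2.2) given $\mu$ yields
$$
\mathbb E(f^+-f^-)(\xi_I,M)\le C\sqrt{\varepsilon\log(d/\varepsilon)}.
$$
Now use Proposition 3.3, with $\varepsilon$ a small negative power of $n$. ∎

### 3.3. Proof of the main theorem

*Proof of Theorem 1.1.* Let $T=\lceil n^\eta\rceil$, with $\eta>0$ small compared with the exponents in Lemmas 3.1 and 3.4. The letter $y$ stands for either $\tilde c$ or $\xi$.

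Put $r_m=\operatorname{dist}(0,\mathbb C\setminus B_m)\in[0,\infty]$. The set $B_m$ contains the open disc of radius $r_m$ about $0$. If $r_m<\infty$, convexity places $B_m$ in a half-plane $\{x:\Re(\bar\omega_mx)\le r_m\}$ with $|\omega_m|=1$. Define
$$
D(r)=\#\{m\ge n:r_m\le r\},\qquad t_*=\inf\Big\{\frac{r^2}{\log D(r)}:\ r\in\mathbb N,\ r\ge T^3,\ D(r)\ge2\Big\},
$$
with $r^2/\infty=0$ and $\inf\emptyset=\infty$. Let $t_0=\min(T,\max(t_*,1/T))$.

*Step 1: above the threshold, some constraint fails.* We claim that
$$
\mathbb P\big(M>(1+9/T)t_0,\ y_m\in B_m\ \forall m\ge n\big)\le C/T.\tag{3.2}
$$
If $t_*\ge T$, this is Markov's inequality. Otherwise some integer $r\ge T^3$ has $D(r)\ge2d$, where
$$
d=\Big\lfloor\tfrac12\exp\frac{r^2}{(1+1/T)t_0}\Big\rfloor,\qquad \log d\ge(1-2/T)\frac{r^2}{t_0}\ge T^2 .
$$
Choose a set $J$ of $d$ indices $m\ge\max(n,d)$ with $r_m\le r$. Choose $J'\subset J$ within one residue class modulo $n$, with $|J'|\ge d/n$.

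By Lemma 3.1, $\sup_{|h|\ge n}|\hat\mu(h)|\le T^{-2}$ outside probability $C/T$. Condition on such a $\mu$ with $M>(1+9/T)t_0$. The variables $\Re(\bar\omega_m\xi_m)$, $m\in J'$, have variance $M/2$ and correlations at most $1/T$. By Slepian's lemma, their maximum stochastically dominates
$$
\sqrt{M/2}\,\Big(\sqrt{1-1/T}\,\max_{m\in J'}Z_m+T^{-1/2}Z_0\Big),
$$
where the $Z_i$ are independent real standard normals.

The expected number of $m\in J'$ with $Z_m>\sqrt{2(1-1/T)\log d}$ is at least $d^{1/T}/(Cn\sqrt{\log d})\ge T$. Also $\mathbb P(|Z_0|>\sqrt T)\le1/T$. So, with probability $1-O(1/T)$, the maximum is at least $(1-2/T)\sqrt{M\log d}>r$. In that case a constraint indexed by $J$ fails.

This proves (3.2) for $\xi$. Lemma 3.4 on $J$ transfers it to $\tilde c$, with error $C(\log d)^2\max(n,d)^{-\kappa}\le C/T$.

If $t_*<1/T$, then (3.2) shows that both probabilities in the theorem are $O(1/T)$. We may therefore assume $t_0\le t_*$. Then $D(r)\le e^{r^2/t_0}$ for all integers $r\ge T^3$.

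*Step 2: below the threshold, the distant constraints hold.* Put $t_1=(1-1/T)t_0$. We claim that
$$
\mathbb P\big(M\le t_1,\ y_m\notin B_m\text{ for some }m\ge n\text{ with }r_m>T^3\big)\le C/T.\tag{3.3}
$$
For integers $r\ge T^3$, let $I_r=\{m\ge n:r<r_m\le r+1\}$. A failure at $m\in I_r$ forces $|y_m|>r$. A union bound gives
$$
\mathbb P\Big(M\le t_1,\ \max_{I_r}|\xi_m|>r\Big)\le\exp\Big(\frac{(r+1)^2}{t_0}-\frac{r^2}{t_1}\Big)\le e^{-r}.
$$
This proves (3.3) for $\xi$. For $\tilde c$, apply Lemma 3.4 to $I_r\cap[e^r,\infty)$. The errors are $O(T^2r^4e^{-\kappa r})$, and they sum to $O(1/T)$.

A failure at any remaining index forces $|\tilde c_m|>\max(T^3,\log m)$. Apply Lemma 3.4 on each block $[2^jn,2^{j+1}n)$. The probability of such a failure with $M\le T$ is at most
$$
\sum_{m\ge n}m^{-T^2}+C\sum_{j\ge0}(\log 2^jn)^2(2^jn)^{-\kappa}\le C/T.
$$

*Step 3: the remaining constraints.* Let $I=\{m\ge n:r_m\le T^3\}$, so that $|I|\le e^{T^7}$. Since $\log M$ has a bounded density, (3.2) and (3.3) give
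$$
\mathbb P(M\le t,\ y_m\in B_m\ \forall m\ge n)=\mathbb P(M\le t\wedge t_1,\ y_m\in B_m\ \forall m\in I)+O(1/T).
$$
By Lemma 3.4, the probabilities on the right for $\tilde c$ and $\xi$ differ by at most $CT^{14}n^{-\kappa}\le C/T$. ∎

### 3.4. The largest coefficient

*Proof of Corollary 1.2.* We first treat $\xi$, by Berman's classical argument. Put $\varrho_h=|\hat\mu(h)|/M$. Lemma 3.1 and Borel–Cantelli give $\varrho_h=O(h^{-\kappa})$ almost surely. Hence $\mu$ has no atoms, and $\sup_{h\ge1}\varrho_h<1$. Condition on $\mu$.

Sandwich the disc of squared radius $M(\log n+x)$ between regular polygons with an odd number $q\asymp\log n$ of sides. This changes squared radii by $o(1)$.

The normal comparison lemma [LLR, Theorem 4.2.1] concerns two standardized Gaussian vectors with correlations $r^0_{ij}$ and $r^1_{ij}$. Their probabilities of having all coordinates at most $u$ differ by at most
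$$
\sum_{i<j}|r^1_{ij}-r^0_{ij}|\,(1-r_{ij}^2)^{-1/2}e^{-u^2/(1+r_{ij})},\qquad r_{ij}=|r^0_{ij}|\vee|r^1_{ij}|.
$$
Apply it to the linear forms defining the polygons. Replacing $\xi_1,\dots,\xi_n$ by independent copies costs
$$
O\Big(q^2n\sum_{h\le n}\varrho_h\,n^{-2/(1+\varrho_h)}\Big)=o(1).
$$
For independent copies the disc probability is $(1-e^{-x}/n)^n$. This gives the Gumbel limit for $\xi$. Together with Borel–Cantelli, it also gives $\limsup|\xi_n|^2/\log n=M$.

Now take $B_m=\{y:|y|^2\le a\log m\}$ in Theorem 1.1 and let $n\to\infty$. The event $E_a$ that $\tilde c_m\in B_m$ for all large $m$ satisfies $\mathbb P(M\le t,E_a)=\mathbb P(M\le t\wedge a)$. So $E_a=\{M\le a\}$ almost surely, which proves the first assertion.

In particular, the indices $m<\sqrt n$ are irrelevant to the Gumbel limit for both sequences. Split $\varepsilon<M\le t$ into $O((\log n)^2)$ intervals of length at most $(\log n)^{-2}$. On each, replace $M$ in the threshold by an endpoint, which changes $x$ by $o(1)$. Theorem 1.1 then transfers the limit with total error $O(n^{-\kappa/2}(\log n)^2)$. Finally let $\varepsilon\to0$. ∎

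## 4. General inputs and almost sure convergence

Until Section 4.4, $\theta<1$ and the inputs are truncated as in Section 2.1.

### 4.1. The limiting measure

Non-Gaussian chaos was constructed in [J] under stronger moment assumptions. Here we use a variance bound.

Let $\Phi$ be a smooth real function of finitely many $a_q$ with $q>K$. Let $S_q$ be the supremum over $|a_q|\le L$ of the moduli of its second derivatives in $a_q$. Then
$$
\operatorname{Var}\Phi\le\frac CK\sum_q\mathbb E\Big|\frac{\partial\Phi}{\partial a_q}\Big|^2+C\sum_q\mathbb E|a_q|^4\,\mathbb ES_q^2.\tag{4.1}
$$
Indeed, the Efron–Stein inequality bounds the variance by $\sum_q\mathbb E(\Phi-\Phi|_{a_q=0})^2$. Expand each term at $a_q=0$. The derivative there is independent of $a_q$, as is $S_q$, and it differs from the derivative at $a_q$ by $O(|a_q|S_q)$.

Take $\Phi=\|UV\|_2^2$, where $U$ is deterministic and bounded, and $V=\exp(\sum_{K<k\le2K}\lambda_ka_kz^k)$ with $|\lambda_k|\le2$. The derivatives are $\lambda_q\int z^q|UV|^2$, and $S_q\le C\|UV\|_2^2$. The inequalities of Bessel and Minkowski give
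$$
\operatorname{Var}\|UV\|_2^2\le CK^{-1}\|U\|_\infty^2\|U\|_2^2+C\delta_K\|U\|_2^4.\tag{4.2}
$$
Here $\delta_K=\sum_{K<k\le2K}\mathbb E|a_k|^4$, which is summable over dyadic $K$.

**Proposition 4.1.** *Theorem 1.3(1) holds. For each fixed $|\zeta|\le1$, almost surely along dyadic $K$,*
$$
s_K(\zeta)=O(K^{-\gamma/2}),\qquad\|F_K\|_1^2=O(K^{-\theta/4}b_K),\qquad Q_K=O(1).
$$

*Proof.* The first two estimates follow from Lemma 2.1 and Borel–Cantelli.

*Convergence.* By (2.4) and (2.5), $\mathfrak m_K(z)=\mathbb E\mu_K(z)$ converges off $\pm1$ to a positive limit $\mathfrak m$. It is dominated by $C|1-z^2|^{-\theta}$. The density $\nu_K=\mu_K/\mathfrak m_K$ is a martingale, so the measures $\mathfrak m\nu_K$ converge almost surely. For $K\ge J$,
$$
\int|\mu_K-\mathfrak m\nu_K|\le\int\sup_{i\ge J}|\mathfrak m_i-\mathfrak m|\,\nu_K.
$$
The right side is a nonnegative martingale whose mean tends to $0$ as $J\to\infty$. By Doob's inequality, $\mu_K$ converges almost surely.

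*Nondegeneracy.* Let $x_K$ be the integral of $\nu_K$ over a closed arc avoiding $\pm1$. By (4.2),
$$
\operatorname{Var}(x_{2K}\mid\mathscr G_K)\le C(s_Kx_K+\delta_Kx_K^2)\le C(\delta_K+K^{-\gamma})x_K^2+CK^\gamma s_K^2 .
$$
Conditional Jensen's inequality and Lemma 2.1 give
$$
\mathbb Ex_{2K}^p\le(1+C\delta_K+CK^{-\gamma})\,\mathbb Ex_K^p+CK^{-p\gamma/2}.
$$
So $x_K$ is bounded in $L^p$, and $\mathbb P(\mu\ne0)>0$. Changing finitely many inputs multiplies $\mu$ by a positive continuous function. Thus $\{\mu\neq0\}$ is a tail event and has probability one.

*The bound on $Q_K$.* We have $F_{2K,\zeta}=F_{K,\zeta/2}V$, with $V$ as in (4.2). Given $\mathscr G_K$, the mean of $M_{2K}(\zeta)$ is at most $CM_K(\zeta/2)$. Its variance is at most $C(s_K(\zeta/2)+\delta_K)(1+M_K(\zeta/2))^2$. By Chebyshev, Borel–Cantelli and Cauchy–Schwarz, eventually
$$
M_{2K}(\zeta)\le C\big(1+M_K(\zeta/2)\big)\le C\big(1+\sqrt{M_KM_K(\zeta)}\big).
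$$
As $M_K$ converges, $M_K(\zeta)$ stays bounded. Now use (2.6). ∎

### 4.2. Conditional Gaussian approximation

From now on $K$ and $R\ge4$ are dyadic, $N=RK$, and $K\to\infty$ before $R\to\infty$. For large $K$ we have $N\sigma_N^2\asymp R^\theta b_K$, with constants independent of $R$.

Take the $g_k$ of Section 2.2 independent of the inputs. A *hybrid* is a function $V=\exp(\sum_{K<k\le4N}a_k'z^k)$, where each $a_k'$ is $\lambda_ka_k$ or $\lambda_kg_k$, with deterministic $|\lambda_k|\le e^2$.

**Lemma 4.2.** *For a deterministic entire $U=\sum u_iz^i$ and a hybrid $V$,*
$$
\mathbb E|[z^j]UV|^2\le C_R\big(|u_j|^2+K^{-1}\|U\|_2^2\big).
$$
*Moreover, $\mathbb E|[z^j]F_K|^2\le Cb_KK^{-1}e^{-j/K}$ for $j\ge K$.*

*Proof.* Write $V=\sum v_jz^j$ and $\omega_j=\sum_{j'}|\mathbb Ev_j\bar v_{j'}|$. Using $2|u_iu_{i'}|\le|u_i|^2+|u_{i'}|^2$, the first expectation is at most $\sum_i|u_i|^2\omega_{j-i}$.

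For $(s,t)\ne(0,0)$ we have $|\mathbb E(a_k')^s(\bar a_k')^t|\le C^{s+t}\sqrt{s!\,t!}/K$. Expanding the product over $k$ therefore gives $\omega_j\le[z^j]e^{h}$, where
$$
h(z)=\frac CK\sum_{K<k\le4N}\ \sum_{s\ge0}\frac{C^s}{\sqrt{s!}}z^{ks}.
$$
Here $h(1)\le C_R$, and each nonconstant coefficient of $h$ is at most $C/K$. Hence $\omega_0\le C_R$, and $\omega_j\le C_R/K$ for $j\ge1$. This proves the first bound.

Put $x_K=\mathbb E|[z^j]F_K|^2$. Apply the first bound, given $\mathscr G_K$, to $F_{2K}(e^{1/K}z)$. With Lemma 2.1 this gives
$$
x_{2K}\le Cx_K+Cb_KK^{-1}e^{-2j/K}.
$$
Also $x_1\le Ce^{-2j}$, and $b_K$ is nondecreasing. Iteration yields $x_K\le Cb_KK^{-1}\sum_{i\ge0}(2C)^ie^{-2^{i+1}j/K}$, which suffices. ∎

**Proposition 4.3.** *Let $f\in C_c^\infty(\mathbb C^{\ell+1})$ be real. Almost surely, uniformly in $N\le m<2N$,*
$$
\big|\mathbb E[f(Y_m)\mid\mathscr G_K]-\Gamma_\mu(f)\big|\le C(1+M_K+Q_K)R^{-\theta}+C\sum_{j=m}^{m+\ell}\frac{|[z^j]F_K|}{\sigma_j}+o(1),
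$$
*where $C$ does not depend on $R$.*

*Proof.* Unless stated otherwise, expectations are conditional on $\mathscr G_K$.

*Step 1: Lindeberg replacement.* Replace $a_q$ by $g_q$ successively for $K<q\le4N$. At the $q$-th replacement, let $V$ be the current hybrid with its $q$-th term omitted. Put
$$
\mathbf y_i=\big(\sigma_j^{-1}[z^{j-iq}]F_KV\big)_{m\le j\le m+\ell},\qquad\beta_q^2=\sum_{i\ge1}4^{-i}|\mathbf y_i|^2.
$$
Inserting $a\in\{a_q,g_q\}$ changes $\mathbf y_0$ by $\mathbf d=\sum_{i\ge1}a^i\mathbf y_i/i!$. With $\alpha=e^{2|a|}-1$,
$$
|\mathbf d|\le\alpha\beta_q,\qquad|\mathbf d-a\mathbf y_1|\le\alpha^2\beta_q,\qquad|\mathbf d-a\mathbf y_1-\tfrac12a^2\mathbf y_2|\le\alpha^3\beta_q.
$$
The variable $\alpha$ is independent of $\beta_q$, the family $K\alpha^2$ is uniformly integrable, and $\mathbb E\alpha^3=o(1/K)$. By (2.3) and a second-order expansion of $f$, the replacement costs at most
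$$
o(1/K)\,\mathbb E(1+\beta_q^2)+C\sum_{a\in\{a_q,g_q\}}\mathbb E\min(\alpha^2\beta_q^2,\alpha^3\beta_q^3).
$$

Lemma 4.2 gives $\sum_q\mathbb E\beta_q^2\le C_RKM_K$. Also $\beta_q\le C\|F_KV\|_1/\sigma_N$. By Minkowski's inequality and Proposition 4.1, every $L^r$ norm of $\beta_q$ is $O(K^{1/2-\theta/8})$.

On $\{\beta_q\le K^{1/2-\theta/16}\}$, uniform integrability bounds the expected minimum by $o(1/K)\mathbb E\beta_q^2$. The complement contributes $O(K^{-2})$, on taking $r$ large. So the total cost is $o(1)$.

*Step 2: centring.* The series is now $UV_g$, where $U=F_K\phi$ and $\phi=\exp(\frac{\theta\rho}2\sum_{K<k\le4N}z^{2k}/k)$. Parseval and summation by parts give
$$
\|\phi-1\|_2^2\le C_R/K,\qquad\|\phi'\|_2^2\le C_RK,\qquad\|\phi-1\|_1\le C_RK^{-1}\log K.
$$
By Proposition 4.1 and (2.6),
$$
\|U-F_K\|_2^2+K^{-2}\|U'-F_K'\|_2^2=o(b_K),\qquad\|U-F_K\|_1=o(\sigma_N).
$$
Thus $U$ may be replaced by $F_K$ in the estimates below, at cost $o(1)$.

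*Step 3: integration by parts.* Now let $c_j=[z^j]UV_g$, and define $Y_m$ accordingly. Differentiating the series gives
$$
jc_j=[z^j]zU'V_g+\sum_{K<k\le4N}\big(kg_kc_{j-k}-\theta\rho\,c_{j-2k}\big).
$$
Use $\mathbb E[g_k\Psi]=\frac\theta k\mathbb E[\partial\Psi/\partial\bar g_k+\rho\,\partial\Psi/\partial g_k]$. The terms in $c_{j-2k}$ cancel. For smooth $\Psi=\Psi(Y_m)$ and $j,l\in[m,m+\ell]$, we obtain
$$
\mathbb E[\tilde c_j\Psi]=\mathbb E[e_j\Psi]+\sum_l\mathbb E\big[\tau'_{jl}\,\bar\partial_l\Psi+\rho\tau''_{jl}\,\partial_l\Psi\big],
$$
where
$$
e_j=\frac{[z^j]zU'V_g}{j\sigma_j},\qquad\tau'_{jl}=\frac{\theta A(j-K,l-K)}{j\sigma_j\sigma_l},\qquad\tau''_{jl}=\frac{\theta}{j\sigma_j\sigma_l}\sum_{k>K}c_{j-k}c_{l-k}.
$$
Interpolate as in (3.1), now with one common angle and with $\mu$ held fixed. It suffices to bound $e_j$, and to compare $\tau'$ and $\rho\tau''$ in mean with the covariance and pseudo-covariance of $\xi$.

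Orthogonality and (2.7) give
$$
\mathbb E|e_j|^2\le\frac{|u_j|^2}{\sigma_j^2}+\frac{\|U'\|_2^2}{Kj^2\sigma_j^2}\le\frac{|u_j|^2}{\sigma_j^2}+CQ_KR^{-1-\theta}+o(1).
$$
Lemma 2.2, together with $s_K\to0$ and $\mu_K\to\mu$, gives
$$
\mathbb E|\tau'_{jl}-\hat\mu(j-l)|\le C(M_K+Q_K)R^{-\theta}+o(1).
$$
This finishes the proof if $\rho=0$. It also does so for real $X$, where $\rho=1$ and $\tau''=\tau'$.

*Step 4: the pseudo-covariance.* If $X$ is not almost surely real, then $\Re\rho<1$, and we show that $\mathbb E|\tau''_{jl}|\to0$. The sum in $\tau''_{jl}$ is the coefficient of $z^jw^l$ in
$$
(UV_g)(z)\,(UV_g)(w)\sum_{K<k\le4N}(zw)^k.
$$
So its conditional mean modulus is at most
$$
\Xi_K=C_R\iint|F_K(z)F_K(w)|\,\Big|\sum_{K<k\le4N}(zw)^k\Big| .
$$
Apply (2.4) with $\lambda=(z^k+w^k)/2$. The unconditional mean of $|F_K(z)F_K(w)|$ is at most
$$
K^{\theta(1+(\Re\rho)_+)/2+o(1)}\,|1-z\bar w|^{-\theta/2}\,|1-z^2|^{-\theta/4}\,|1-w^2|^{-\theta/4}.
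$$
By Hölder's inequality, the singular factors have uniformly bounded integral along each curve $zw=\text{const}$. The Dirichlet kernel costs $O(\log N)$. Hence $\Xi_K/b_K$ has unconditional mean $O(K^{-\kappa})$, and tends to zero almost surely along dyadic $K$. ∎

### 4.3. Proof of Theorem 1.3

Part (1) is in Proposition 4.1. Since the limits are probability measures, it suffices in (2) and (3) to treat a countable dense family of $f\in C_c^\infty$. Put $Q=\sup_K(1+M_K+Q_K)$ over dyadic $K$, which is almost surely finite.

For (2), choose dyadic $N\le n<2N$. Proposition 4.3 and Lemma 4.2 give
$$
\limsup_n\mathbb E\big|\mathbb E[f(Y_n)\mid\mathscr G_K]-\Gamma_\mu(f)\big|\le C\,\mathbb E\min(1,QR^{-\theta})+C\sqrt R\,e^{-R/2}.
$$
Letting $R\to\infty$ proves (2) when $Z$ depends on finitely many inputs. The general case follows by $L^1$ approximation.

For (3), fix a rational $x\in(1,2]$ and put $\Phi=N^{-1}\sum_{N\le m<xN}f(Y_m)$. Then $\partial\Phi/\partial a_q=\sum_j\varphi_jc_{j-q}$, where the $\varphi_j$ do not depend on the index $q$, vanish for $j>3N$, and satisfy $\sum|\varphi_j|^2\le C/(N\sigma_N^2)$. Multiplication by $F_{4N}$ has norm $\|F_{4N}\|_\infty$ on $L^2$, so
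$$
\frac1K\sum_q\Big|\frac{\partial\Phi}{\partial a_q}\Big|^2\le C_R\,s_{4N}.\tag{4.3}
$$
The second derivatives in $a_q$ are bounded by
$$
\frac CN\sum_{j\le3N}\Big(\frac{|c_j|}{\sigma_N}+\frac{|c_j|^2}{\sigma_N^2}\Big)\le C(1+M_{4N}).
$$
Varying $a_q$ changes $M_{4N}$ by a bounded factor. So (4.1) gives
$$
\operatorname{Var}(\Phi\mid\mathscr G_K)\le C_R\,\mathbb E[s_{4N}\mid\mathscr G_K]+C_R(1+M_K^2)\sum_{K<q\le4N}\mathbb E|a_q|^4 .
$$
For each fixed $a$, the means of these bounds on $\{M_K\le a\}$ are summable over dyadic $K$. Therefore $\Phi-\mathbb E[\Phi\mid\mathscr G_K]\to0$ almost surely.

Finally,
$$
\frac1N\sum_{N\le j\le3N}\frac{|[z^j]F_K|^2}{\sigma_j^2}\le\frac{C\|F_K'\|_2^2}{N^3\sigma_N^2}\le CQ_KR^{-2}.\tag{4.4}
$$
Averaging Proposition 4.3 over $m$ gives $\limsup_N|\Phi-(x-1)\Gamma_\mu(f)|\le CQR^{-\theta}$. Let $R\to\infty$. As $f$ is bounded, the resulting convergence is uniform in $x\in(1,2]$. Summing over dyadic blocks proves (1.2). ∎

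### 4.4. The critical case

*Proof of Theorem 1.4.* Here $\mu_K\to\mu$ in probability ([JS]; see [AN, Proposition 1]), and $\mu$ has no atoms (see [DRSV, Po]).

The covariances of $\log|F_{K,\zeta}|$ and $\log|F_K|$ differ by $O(1)$. Add an independent Gaussian constant of bounded variance to the former, so that its covariance dominates. Kahane's convexity inequality, applied to the concave functions $\min(\varepsilon x,1)$, shows that $M_K(\zeta)$ is tight. By (2.6), so is $Q_K$.

Divide the circle into $J$ equal arcs $\mathcal A$. The fundamental theorem of calculus gives
$$
s_K\le JM_K/K+4\pi\sqrt{Q_K\max_{\mathcal A}\mu_K(\mathcal A)}.
$$
Since $\mu$ has no atoms, $s_K\to0$ in probability. The case $J=1$ and Minkowski's inequality give $\mathbb E[s_{4N}^2\mid\mathscr G_K]\le C_R(M_K+Q_K)^2$. It follows by truncation that $\mathbb E[s_{4N}\mid\mathscr G_K]\to0$ in probability.

The inputs are Gaussian and $\rho=0$, so only Step 3 of Proposition 4.3 is needed. It gives the same bound, with $o(1)$ understood in probability. The Gaussian Poincaré inequality and (4.3) show that $\operatorname{Var}(\Phi\mid\mathscr G_K)\to0$ in probability. Using (4.4) and letting $R\to\infty$, we get $\Phi\to(x-1)\Gamma_\mu(f)$ in probability, uniformly in $x$ as before. Up to a fraction $2^{-j}$, the interval $[1,n]$ is a union of $j+1$ such blocks. This proves the theorem. ∎
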